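\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tO}{\tilde{O}}

\begin{document}

\title{Simpler Deterministic Streaming Vertex Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semi-streaming coloring algorithm reads the edges of an $n$-vertex graph of maximum degree $\Delta$ a few times and must find a proper coloring with $\tO(n)$ bits of memory. Chechik, Chen, and Zhang (2026) proved that $(1+\eta)\Delta$ colors can be achieved deterministically in $O(\frac1\eta\sqrt{\log\Delta})$ passes. Their proof combines a frequent-items algorithm, tail bounds for almost $10$-wise independent variables, and an outer iteration for the vertices on which hashing fails.

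We give a short, self-contained proof that needs none of these. Each uncolored vertex keeps polylogarithmically many intervals of candidate colors, and each interval has a score. By Jensen's inequality, shrinking an interval with a universal hash function essentially does not lower its expected score. A vertex whose scores sum to slightly more than one can be colored greedily. After the usual preprocessing, one sequence of shrinking steps therefore colors every remaining vertex.
\end{abstract}

\section{Introduction}

A graph $G=(V,E)$ with $n$ vertices and maximum degree $\Delta$ can be colored greedily with $\Delta+1$ colors. In the \emph{semi-streaming} model this is no longer easy. The edges come in an arbitrary order and the memory holds only $\tO(n)$ bits, so a typical vertex cannot even record the colors of its neighbors. The aim is to use few colors and few passes over the edges.

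With randomness, one pass and $\Delta+1$ colors suffice \cite{ACK19}. Without it, Assadi, Chen, and Sun \cite{ACS22} showed that one pass forces $\exp(\Delta^{\Omega(1)})$ colors, while $O(\log\Delta)$ passes allow $O(\Delta)$ colors. Assadi, Chakrabarti, Ghosh, and Stoeckl \cite{ACGS23} reached $\Delta+1$ colors in $O(\log\Delta\log\log\Delta)$ passes. Recently, Chechik, Chen, and Zhang \cite{CCZ26} obtained $(1+\eta)\Delta$ colors in $O(\sqrt{\log\Delta})$ passes for every constant $\eta>0$. Theirs is the only proof of this bound that we know of, and it is much more involved than the first-moment argument of \cite{ACS22}.

\begin{question}\label{quest}
Is a bound on the collision probability of a hash family enough to reach $O(\sqrt{\log\Delta})$ passes?
\end{question}

\subsection{Our Result}

We answer Question~\ref{quest} affirmatively, with a new proof of the main theorem of \cite{CCZ26}.

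\begin{theorem}\label{thm:main}
Fix $\eta\in(0,1)$. A $(1+\eta)\Delta$-coloring of an $n$-vertex graph of maximum degree $\Delta$, given as a stream of edges, can be computed deterministically in $O\big(\frac1\eta\sqrt{\log\Delta}\big)$ passes with $\tO(n)$ bits of space.
\end{theorem}

The proof uses the inequalities of Jensen and Hoeffding and one elementary hash family. It assumes no result on streaming or coloring. As in \cite{CCZ26}, it begins with the preprocessing step of \cite{ACS22}, which we reprove. We have not optimized the polylogarithmic factor in the space bound, and it is larger than the one in \cite{CCZ26}.

\subsection{Related Work}

Narrowing down the color of a vertex along a fixed hierarchy of sub-palettes is a technique from distributed coloring \cite{Kuhn20,BKM20,GK21}. It was brought to streaming in \cite{ACGS23}, and we use the same truncated count of available colors as that paper. Its potential function is a sum over all vertices of the ratio of degree to available colors. Our score is essentially the reciprocal ratio, and we control it at each vertex separately. From \cite{CCZ26} we take the plan of preprocessing until every uncolored vertex can afford a counter for each member of a small hash family, as well as the balance of parameters that gives $\sqrt{\log\Delta}$.

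Giving each vertex several candidates and choosing among them offline is the idea of palette sparsification \cite{ACK19}; see \cite{AY25,McG26} for simplifications in the randomized setting. Our last step resembles cooperative coloring \cite{AHHS15}. The order in which it treats the vertices comes from the greedy proof of the Caro--Wei bound and of its fractional version \cite[Theorem~1.2]{KP18}.

\subsection{Technical Overview}

\paragraph*{Previous Approach.}
Let $M=2^{\Theta(\sqrt{\log\Delta})}$. After $O(\log M)$ rounds of the algorithm of \cite{ACS22}, only $n/\mathrm{poly}(M)$ vertices are uncolored, so each can use $\mathrm{poly}(M)$ counters. Following \cite{CDP20}, the algorithm of \cite{CCZ26} then hashes vertices and colors into $M$ bins, and recurses until the bins fit in memory. A vertex belongs to a single bin, so its degree and its number of available colors in that bin must both be concentrated. This calls for higher independence, and for removing the colors that are frequent around the vertex. Even then some vertices fail, and the procedure is run $O(\log\log\Delta)$ times with changing parameters.

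\paragraph*{Many Intervals per Vertex.}
We cut the palette into $k=\mathrm{polylog}\,n$ \emph{rows}, and let every uncolored vertex $v$ hold one interval of colors in each row. Suppose that its interval in row $i$ has $a_i$ available colors and is also held by $d_i$ uncolored neighbors. Its \emph{score} in that row is roughly $x_i=a_i/d_i$.

It is enough that the scores of each vertex sum to slightly more than $1$. Indeed, let every vertex pick one row at random, each row with probability at most its score there. Color greedily in increasing order of score. If $v$ picks row $i$, it competes only with neighbors of no larger score, and each of those picks row $i$ with probability at most $x_i$. So $v$ expects at most $d_ix_i=a_i$ competitors for its $a_i$ colors.

\paragraph*{Convexity.}
At the start the intervals are whole rows and the scores sum to $1+\Omega(\eta)$. In each round we cut every interval into $M$ equal pieces, and a hash function tells each vertex which piece to keep. This divides both $a_i$ and $d_i$ by about $M$ in expectation. Neither quantity needs to be concentrated: the two are independent and $1/d$ is convex, so the expected score does not drop. Concentration of the \emph{sum} of the scores comes from using independent hash functions in different rows. It is strong enough for a union bound over all vertices, so no vertex ever fails. There are too many $k$-tuples of hash functions to keep counters for each, but every score depends on only one of the $k$ functions. One pass therefore lets us evaluate all tuples.

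\section{Preliminaries}

\subsection{Streaming Vertex Coloring}

The graph is simple, $V=\{0,\dots,n-1\}$ with $n\ge3$, and $N(v)$ is the neighborhood of $v$. We may assume that $\Delta$ is known, since one pass computes it. When $\eta\Delta<1$ we read $(1+\eta)\Delta$ as $\Delta+1$, which is the number of colors a clique needs. We write $\log$ for $\log_2$, and $\tO$ hides factors polynomial in $\log n$ and $1/\eta$. Throughout,
\[
\eps=\frac{1}{\lceil 8/\eta\rceil},\qquad \lambda=\lceil\log n\rceil\ge2,\qquad k=(\lambda/\eps)^5=\tO(1).
\]
If $\Delta<k^3$, we store the whole graph and color it greedily. So assume $\Delta\ge k^3$. The palette will be $\mathbb{Z}_Q=\{0,\dots,Q-1\}$ for an integer $Q$ with
\begin{equation}\label{eq:palette}
\Delta+3\eps Q\le Q\le(1+\eta)\Delta .
\end{equation}

\begin{definition}[partial coloring]
A \emph{partial coloring} with uncolored set $U\subseteq V$ is a proper coloring $\phi:V\setminus U\to\mathbb{Z}_Q$ of $G-U$. A color is \emph{available} to $v\in U$ if $\phi$ gives it to no neighbor of $v$.
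\end{definition}

The three lemmas of this section are standard, and their short proofs are in the appendix. The first is the preprocessing step of \cite{ACS22}, in the $(1+\eta)\Delta$ form used in \cite{CCZ26}.

\begin{lemma}\label{lem:prep}
Assume \eqref{eq:palette}. In five passes and $\tO(n)$ bits, a partial coloring with uncolored set $U$ can be extended deterministically so that at most $(1-\eps)|U|$ vertices stay uncolored.
\end{lemma}

\subsection{Hashing and Concentration}

\begin{lemma}\label{lem:hash}
For every integer $R\ge2$ there are a prime $q\le2\lambda kR$ and an explicit family $\HH_R$ of functions $h:V\to\mathbb{Z}_R$, indexed by seeds in $\mathbb{F}_q^3\times\mathbb{Z}_R$, such that for a uniformly random seed and every $v\in V$:
\begin{enumerate}[(i)]
\item $\Pr[h(u)=h(v)]\le(1+1/k)/R$ for every $u\ne v$;
\item $h(v)$ is uniform, and is independent of the set $\{u: h(u)=h(v)\}$.
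\end{enumerate}
In particular, $|\HH_R|=\tO(R^4)$.
\end{lemma}

\begin{lemma}[Hoeffding's inequality with a union bound]\label{lem:conc}
Consider at most $n^2$ random variables on a common probability space, each of which is a sum of at most $m$ independent terms with values in $[0,1]$. With positive probability, all of them are within $\sqrt{\lambda m}$ of their expectations.
\end{lemma}

\section{The Main Algorithm}

Let $M\ge2$ be an integer parameter, and let $T\ge0$ be the largest integer with $k^3M^T\le\Delta$. Set
\[
K=\left\lfloor\frac{(1+\eta)\Delta}{kM^T}\right\rfloor,\qquad Q=kKM^T .
\]
Then $T\le\log\Delta/\log M\le\lambda$ and $k^2\le K\le2k^2M$. Condition \eqref{eq:palette} holds, because $Q\le(1+\eta)\Delta\le2\Delta$ and $Q-\Delta\ge\eta\Delta-kM^T\ge(8\eps-k^{-2})\Delta\ge3\eps Q$. The following lemma is the core of the proof.

\begin{lemma}\label{lem:extend}
A partial coloring with at most $n/M^4$ uncolored vertices can be extended deterministically to a proper $Q$-coloring of all of $G$, in $T+2$ passes and $\tO(n)$ bits.
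\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from the empty coloring and apply Lemma~\ref{lem:prep} $\lceil(4/\eps)\ln M\rceil$ times. At most $n/M^4$ vertices stay uncolored, and Lemma~\ref{lem:extend} colors them. The number of passes is
\[
O\left(\frac{\log M}{\eta}+\frac{\log\Delta}{\log M}\right),
\]
and we take $M=2^{\lceil\sqrt{\log\Delta}\rceil}$.
\end{proof}

Taking $M=2^{\lceil\sqrt{\eta\log\Delta}\rceil}$ instead gives the slightly better bound $O\big(\sqrt{(\log\Delta)/\eta}+1/\eta\big)$.

\subsection{Algorithm Description}

We now give the algorithm behind Lemma~\ref{lem:extend}. Let $\phi$ be the given partial coloring and $U$ its uncolored set; both are fixed from now on.

Cut the palette into $k$ intervals of length $KM^T$, called \emph{rows}. The algorithm has $T$ rounds. After $t$ rounds, each row is partitioned into intervals of length $\ell=KM^{T-t}$, called \emph{cells}, and every $v\in U$ holds one cell $C_i(v)$ in each row $i$. Initially $C_i(v)$ is the whole row. Define
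\begin{align*}
b_i(v)&=|\{u\in N(v)\setminus U:\phi(u)\in C_i(v)\}|, & a_i(v)&=\max\{0,\ \ell-b_i(v)\},\\
N_i(v)&=\{u\in N(v)\cap U: C_i(u)=C_i(v)\}, & d_i(v)&=|N_i(v)|.
\end{align*}
At least $a_i(v)$ colors of $C_i(v)$ are available to $v$. The \emph{score} of $v$ in row $i$ is
\begin{equation}\label{eq:score}
x_i(v)=\frac{a_i(v)}{d_i(v)+\eps k\ell}\ \in\ \Big[0,\frac1{\eps k}\Big].
\end{equation}
The term $\eps k\ell$ keeps the score bounded, and will leave a margin in the final step.

\begin{invariant}\label{inv}
After $t$ rounds, every $v\in U$ satisfies $\sum_{i=1}^k x_i(v)\ge1+2\eps-t\eps/\lambda$.
\end{invariant}

\paragraph*{Refining the Cells.}
In a round, every cell is cut into $M$ equal intervals, numbered by $\mathbb{Z}_M$. To \emph{refine} row $i$ by $h\in\HH_M$ is to replace $C_i(v)$ by its interval number $h(v)$, for every $v\in U$. Write $b_i^h(v)$, $a_i^h(v)$, $d_i^h(v)$ and $x_i^h(v)$ for the values that would result.

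In one pass we count $b_i^h(v)$ and $d_i^h(v)$ for all $v\in U$, all rows $i$ and all $h\in\HH_M$. Since $\phi$ and the cells are in memory, we know which counters each edge increases. There are $2k|U||\HH_M|=\tO(|U|M^4)=\tO(n)$ counters, and they determine all the scores $x_i^h(v)$. We then search offline for a tuple $(h_1,\dots,h_k)$ such that refining each row $i$ by $h_i$ maintains Invariant~\ref{inv}, and we apply it. Lemma~\ref{lem:inv} shows that such a tuple exists.

\paragraph*{In-Memory Coloring.}
After round $T$ the cells have length $K$. One pass computes the final scores. Call row $i$ \emph{useful} for $v$ if $x_i(v)>\eps/k$. In that case \eqref{eq:score} and $a_i(v)\le K$ give
\begin{equation}\label{eq:useful}
d_i(v)<kK/\eps\qquad\text{and}\qquad d_i(v)\,x_i(v)<a_i(v)-\eps^2K .
\end{equation}
In the last pass we store $N_i(v)$ and the colors of $C_i(v)$ available to $v$, for every $v\in U$ and every row $i$ useful for $v$. By \eqref{eq:useful} this takes $\tO(|U|K)=\tO(|U|M)=\tO(n)$ bits.

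\begin{definition}\label{def:good}
Let $r$ assign to each $v\in U$ a row $r(v)$ useful for $v$, and put
\[
Z_i(v)=|\{u\in N_i(v): x_i(u)\le x_i(v)\text{ and }r(u)=i\}|.
\]
We call $r$ \emph{good} if $Z_i(v)<a_i(v)$ whenever row $i$ is useful for $v$.
\end{definition}

We search offline for a good $r$, which exists by Lemma~\ref{lem:rows}. Then we go through $U$ in nondecreasing order of $x_{r(v)}(v)$. A vertex $v$ with $r(v)=i$ takes an available color of $C_i(v)$ that no member of $N_i(v)$ has taken so far. Algorithm~\ref{alg} lists the steps.

\begin{algorithm}[ht]
\caption{$\mathsf{Complete}(\phi)$}\label{alg}
$C_i(v)\leftarrow$ row $i$, for all $v\in U$ and $1\le i\le k$\;
\For{$t=1,\dots,T$}{
in one pass, compute $x_i^h(v)$ for all $v\in U$, all $i$ and all $h\in\HH_M$\;
refine the rows by a tuple $(h_1,\dots,h_k)$ that maintains Invariant~\ref{inv}\;
}
in two passes, find the useful rows $i$ of each $v\in U$, and store $N_i(v)$ and the available colors of $C_i(v)$\;
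find a good assignment $r$\;
color each $v\in U$ greedily from $C_{r(v)}(v)$, in nondecreasing order of $x_{r(v)}(v)$\;
\end{algorithm}

Both offline searches can try the candidates one at a time in $\tO(n)$ bits, which is all that Theorem~\ref{thm:main} requires. They can also be done in polynomial time; see Appendix~\ref{app:conc}.

\subsection{Proof of Correctness}

We first look at one vertex in one row.

\begin{lemma}\label{lem:convex}
For every $v\in U$ and every row $i$, a uniformly random $h\in\HH_M$ satisfies
\[
\E\big[x_i^h(v)\big]\ge(1-1/k)\,x_i(v).
\]
\end{lemma}

\begin{proof}
We omit $i$ and $v$ from the notation. The count $b^h$ depends only on $h(v)$, while $d^h$ is the number of $u\in N_i(v)$ with $h(u)=h(v)$. By Lemma~\ref{lem:hash}, the two are independent, $\E[b^h]=b/M$, and $\E[d^h]\le(1+1/k)d/M$. The functions $\max\{0,y\}$ and $1/y$ (for $y>0$) are convex, so Jensen's inequality gives
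\[
\E[x^h]=\E\Big[\max\Big\{0,\frac{\ell}{M}-b^h\Big\}\Big]\cdot\E\Big[\frac1{d^h+\eps k\ell/M}\Big]
\ge\frac aM\cdot\frac{M}{(1+1/k)d+\eps k\ell}\ge\frac{x}{1+1/k}\ge\Big(1-\frac1k\Big)x.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:inv}
Invariant~\ref{inv} holds initially, and in every round some tuple $(h_1,\dots,h_k)$ maintains it.
\end{lemma}

\begin{proof}
Let $v\in U$ have $d$ uncolored and $b$ colored neighbors, so that $b+d\le\Delta\le Q-3\eps Q$. Initially $k\ell=Q$, every $d_i(v)$ equals $d$, and $\sum_i b_i(v)=b$. Hence
\[
\sum_i x_i(v)\ge\frac{Q-b}{d+\eps Q}\ge\frac{d+3\eps Q}{d+\eps Q}\ge1+2\eps,
\]
where the last step uses $d+\eps Q\le Q$.

In a round, draw $h_1,\dots,h_k$ independently and uniformly from $\HH_M$. For each $v$, the $k$ terms $\eps k\,x_i^{h_i}(v)$ are independent and lie in $[0,1]$. By Lemmas~\ref{lem:conc} and~\ref{lem:convex}, some tuple satisfies, for all $v\in U$ at once,
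\[
\sum_i x_i^{h_i}(v)\ \ge\ \Big(1-\frac1k\Big)\sum_i x_i(v)-\frac{\sqrt{\lambda k}}{\eps k}\ \ge\ \sum_i x_i(v)-\frac{1+\sqrt{\lambda k}}{\eps k}.
\]
Here we used $\sum_i x_i(v)\le1/\eps$. The loss is at most $\frac2\eps\sqrt{\lambda/k}=2\eps^{3/2}/\lambda^2\le\eps/\lambda$.
\end{proof}

\begin{lemma}\label{lem:rows}
After round $T$, a good assignment $r$ exists.
\end{lemma}

\begin{proof}
Since $T\le\lambda$, the scores of each $u\in U$ sum to at least $1+\eps$. The rows that are not useful for $u$ contribute at most $\eps$, so the useful ones contribute at least $1$. Let each $u$ independently pick a useful row $r(u)$, with probability proportional to its score. Then $\Pr[r(u)=i]\le x_i(u)$ for every $i$.

Suppose that row $i$ is useful for $v$. Then $Z_i(v)$ is a sum of at most $d_i(v)<kK/\eps$ independent indicators, each with mean at most $x_i(v)$. By \eqref{eq:useful},
\[
\E[Z_i(v)]\le d_i(v)\,x_i(v)<a_i(v)-\eps^2K .
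\]
There are at most $kn\le n^2$ such pairs $(v,i)$. By Lemma~\ref{lem:conc}, for some $r$ none of these $Z_i(v)$ exceeds its mean by more than $\sqrt{\lambda kK/\eps}$. This is at most $\eps^2K$, because $K\ge k^2\ge\lambda k/\eps^5$. Such an $r$ is good.
\end{proof}

It remains to check the greedy step. Distinct cells are disjoint. So if $r(v)=i$, a neighbor $u\in U$ of $v$ can take a color of $C_i(v)$ only if $r(u)=i$ and $u\in N_i(v)$. If such a neighbor precedes $v$, then also $x_i(u)\le x_i(v)$, so it is counted by $Z_i(v)$. At least $a_i(v)>Z_i(v)$ colors of $C_i(v)$ are available to $v$. Thus $v$ finds a color, and this color is used neither by $\phi$ on $N(v)$ nor by an earlier neighbor in $U$. The algorithm makes $T+2$ passes and uses $\tO(n)$ bits, which proves Lemma~\ref{lem:extend}.\qed

\section{Open Problems}

The two questions on coloring raised in \cite{CCZ26} are not resolved by our proof.

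\paragraph*{Fewer Passes.}
We spend $\Theta(\log M)$ passes to obtain $\mathrm{poly}(M)$ counters per vertex, and each later pass determines only $\log M$ bits of each candidate color. Going below $\sqrt{\log\Delta}$ in this framework requires speeding up one of these two phases.

\paragraph*{Fewer Colors.}
The spare $\eta\Delta$ colors drive the preprocessing, and they pay for the term $\eps k\ell$ in the score and for the sampling errors. Is there a score that works with only $\Delta+1$ colors?

\appendix

\section{Proof of Lemma~\ref{lem:prep}}

For $h\in\HH_Q$, tentatively give each $v\in U$ the color $h(v)$. A \emph{conflict} is an ordered pair $(v,u)$ with $v\in U$ and $u\in N(v)$ whose two vertices now have the same color. By Lemma~\ref{lem:hash}, under a random seed each such pair is a conflict with probability at most $(1+1/k)/Q$, whether or not $u\in U$. By \eqref{eq:palette}, the expected number of conflicts is at most
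\[
|U|\,\Delta\,(1+1/k)/Q\le(1-3\eps)(1+1/k)|U|\le(1-\eps)|U| .
\]

Fix the four coordinates of the seed one per pass. For each value of the next coordinate, count the conflicts summed over all ways to complete the seed, and keep a value with the smallest count. Each count is a sum over the edges, so a pass needs $\tO(Q)=\tO(n)$ counters of $O(\log n)$ bits. The conditional expectation never increases, so the final seed has at most $(1-\eps)|U|$ conflicts. A fifth pass marks the first vertex of every conflict. The unmarked vertices of $U$ keep their tentative colors, and the result is a partial coloring.\qed

\section{Proof of Lemma~\ref{lem:hash}}

We compose a polynomial fingerprint (as in \cite{Lin92}), a Carter--Wegman function \cite{CW79}, and a cyclic shift. By Bertrand's postulate there is a prime $q$ with $\lambda kR\le q\le2\lambda kR$. Let $f_v$ be the polynomial over $\mathbb{F}_q$ of degree less than $\lambda$ whose coefficients are the bits of $v$. For a seed $(z,\alpha,\beta,\sigma)\in\mathbb{F}_q^3\times\mathbb{Z}_R$, put
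\[
g(v)=(\alpha f_v(z)+\beta)\bmod q,\qquad h(v)=(g(v)+\sigma)\bmod R .
\]
For $u\ne v$, at most $\lambda-1$ values of $z$ satisfy $f_u(z)=f_v(z)$. For any other $z$, the pair $(g(u),g(v))$ is uniform on $\{0,\dots,q-1\}^2$. Therefore
\[
\Pr[h(u)=h(v)]\le\frac{\lambda-1}{q}+\frac{\lceil q/R\rceil}{q}\le\frac1R+\frac\lambda q\le\frac{1+1/k}{R},
\]
which is (i). Fixing $(z,\alpha,\beta)$ determines the set $\{u:h(u)=h(v)\}$ and leaves $h(v)$ uniform, which gives (ii).\qed

\section{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

Hoeffding's inequality \cite{Hoe63} states that a sum $S$ of at most $m$ independent $[0,1]$-valued terms satisfies $\Pr[|S-\E S|>\tau]\le2e^{-2\tau^2/m}$ for all $\tau>0$. With $\tau=\sqrt{\lambda m}$, the probability that some sum deviates by more than $\tau$ is at most $2n^2e^{-2\lambda}\le2(4/e^2)^\lambda<0.6$, since $\lambda\ge2$.\qed

\paragraph*{Running Time.}
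Theorem~\ref{thm:main} makes no claim about time, but both uses of this lemma can be made efficient with pessimistic estimators \cite{Rag88}. Let $\theta=4\tau/m$ and
\[
W=e^{-\theta\tau}\sum_S\big(e^{\theta(S-\E S)}+e^{-\theta(S-\E S)}\big).
\]
Hoeffding's proof shows that $\E W\le2n^2e^{-2\lambda}<0.6$, and every outcome with $W<1$ has the required property. Fix the independent choices (the functions $h_i$, or the rows $r(u)$) one at a time, each time minimizing the conditional expectation of $W$. The conditional expectation of each exponential is a product over the terms of $S$. It can be evaluated from the stored data to the required inverse-polynomial accuracy in polynomial time and $\tO(n)$ bits.

\end{document}
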